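# Two-hole problem in the $t$-$J$ model: A $1/z$ expansion for arbitrary hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-hole problem of the isotropic $t$-$J$ model on a hypercubic lattice is solved to leading order in the inverse coordination number $1/z$, at an arbitrary fixed value of $\tau=2t/(\sqrt z\,J)$. For the square lattice $\tau$ equals $t/J$. No spin-wave, Born or ladder approximation is made. A canonical transformation is summed to all orders in $\tau$, and every process that contributes to the binding energy at order $J$ is identified. The interaction reduces to a contact term and an exchange term, both expressed through Bessel functions, and the binding energy obeys one explicit equation. A $d$-wave bound state exists for every $\tau$. Its energy is $-J/2$ at $\tau=0$ and tends to $-0.065J$ as $\tau\to\infty$. A $p$-wave state is also bound but is always shallower. There is no $s$-wave bound state at this order.

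## I. Introduction

The simplest setting for pairing in a doped antiferromagnet is a pair of holes in the $t$-$J$ model,

$$
H=-t\sum_{\langle ij\rangle,s}\big(\tilde c^\dagger_{is}\tilde c_{js}+\text{H.c.}\big)+J\sum_{\langle ij\rangle}\Big[S_i^zS_j^z+\frac\alpha2\big(S_i^+S_j^-+S_i^-S_j^+\big)-\frac14n_in_j\Big]. \tag{1}
$$

Here $\tilde c$ are electron operators with double occupancy excluded. The case of interest is $\alpha=1$. I keep $0\le\alpha\le1$ to display the role of spin fluctuations.

A single hole is well understood. It leaves a string of flipped spins behind it [2], and the transverse exchange makes it mobile by shortening that string [3,4]. The string picture becomes exact in infinite dimensions [5].

The two-hole problem is less settled. Belinicher, Chernyshev and Shubin [1] found a $d$-wave bound state for $1<t/J<5$, produced jointly by the saving of one broken bond and by magnon exchange. They used linear spin waves, a truncated canonical transformation and the ladder approximation. They motivated the truncation by $1/z$, and it loses accuracy near $t/J=5$. Long-range magnon exchange by itself gives very shallow states [6]. On the square lattice, Monte Carlo, exact diagonalization and a recent bond-operator calculation put a threshold for $d$-wave binding near $J/t=0.2$–$0.3$ [7]. Other calculations find a weakly bound $p$-wave pair at large $t/J$ [8]. In string models, Fermi statistics frustrates the motion of a pair and produces flat bands [9,10].

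Two controlled results are closest to the present work.

- Carlson, Kivelson, Nussinov and Emery [11] expanded the isotropic model in $1/z$ at fixed $t/J$ and found binding. In that limit the strings shrink to zero length and the holes are almost static. They noted that the regime $t/J\sim\sqrt z$, where strings survive, is harder to control.
- Nielsen [12] solved the Ising case $\alpha=0$ on the Bethe lattice. He found degenerate $p$- and $d$-wave pairs, bound for all $t/J$. In that model a single hole cannot propagate, so binding costs no kinetic energy.

Here I treat isotropic exchange and strings of arbitrary length together. The lattice is hypercubic, and $z\to\infty$ is taken at fixed $\tau$, where

$$
\sigma=\frac{zJ}{2},\qquad \tau=\frac{t\sqrt z}{\sigma}=\frac{2t}{\sqrt z\,J}. \tag{2}
$$

The one-hole energy is then of order $\sigma$, and the binding energy is of order $J=2\sigma/z$. I obtain its coefficient for all $\tau$, Eq. (17). As in Ref. [1], the holes occupy opposite sublattices and have zero total momentum.

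The expansion is meant in its usual sense. Each order of the series in $\tau$ and $\alpha$ is expanded in $1/z$, and the leading terms are summed. The resulting binding energies are analytic for all $\tau>0$. I do not bound the remainder uniformly in the order. The results are therefore the exact leading terms of this expansion, not a theorem about the square lattice.

Section II sets up the transformation. Sections III and IV treat one hole in the Ising limit and in the Néel case. Section V solves the two-hole problem. The appendices prove that no contributing process has been omitted.

## II. Canonical transformation

Take the Néel state with spin up on sublattice $A$ and down on $B$. Each site carries its Néel spin, a flipped spin ($b^\dagger$), or a fermionic hole ($h^\dagger$). After the gauge change $h\to-h$ on $B$, Eq. (1) becomes, up to a constant, the sum of

$$
\begin{aligned}
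H_0&=\sigma\sum_i(n_i^b+n_i^h),\qquad H_t=-t\sum_i\sum_{j\sim i}h_j^\dagger h_i\,(b_i^\dagger+b_j),\\
H_z&=-\frac J2\sum_{\langle ij\rangle}\big(2n_i^bn_j^b+n_i^bn_j^h+n_i^hn_j^b+n_i^hn_j^h\big),\qquad
H_\perp=\frac{\alpha J}2\sum_{\langle ij\rangle}\big(b_i^\dagger b_j^\dagger+b_ib_j\big).
\end{aligned} \tag{3}
$$

These operators act on states with at most one defect (flip or hole) per site. The representation is exact.

Apply the Schrieffer–Wolff transformation that decouples the states without flips. For at most two holes it gives $H_{\rm eff}=E_0+H_1+H_2$, with a one-body part $H_1$ and a two-body part $H_2$. The hole coordinates in $H_{\rm eff}$ are the centres of the polarons.

Give each bond its own couplings. A *process* is a monomial in these couplings, together with initial and final hole positions. Each factor is an *event* on a bond: a hop, an $H_z$ event or an $H_\perp$ event. The last two are called exchange events. In units of $\sigma$, a hop carries $z^{-1/2}$ and an exchange event carries $z^{-1}$. The remaining coefficient does not depend on $z$.

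By the linked-cluster theorem [13], the bonds of a process form a connected cluster. In $H_2$ the cluster contains both holes, and the amplitudes with fewer holes are subtracted. A process contributes only if its events can be ordered into a sequence that starts and ends without flips.

A *cut* is a hyperplane midway between two adjacent lattice planes. If the cut $c$ is crossed by $p_c$ hops, $j_c$ events of $H_\perp$ and $s_c$ events of $H_z$, its weight is

$$
w_c=\tfrac12p_c+j_c+s_c .
$$

Sums over $c$ run over the cuts crossed by the cluster.

Each hop moves one spin by one step. A spin displaced by an odd number of steps ends on the wrong sublattice. I call it *odd*, and it must be flipped by $H_\perp$. The *reduced path* of a hole is obtained by deleting immediate reversals until none remain. This deletion does not change where the spins end up.

**Lemma.** Suppose that a hole moves alone and crosses no cut more than twice. If its reduced path is self-avoiding and has $m$ steps, it leaves exactly $m$ odd spins. Otherwise it leaves at least two odd spins, each displaced across a twice-crossed cut.

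*Proof.* The first statement is immediate. For the second, let $y_s=y_i$ be the first repeated site of the reduced path, so that $s\ge i+4$. The loop crosses each of its cuts twice, so the hole never returns to $y_{i+1}$ or $y_{i+2}$. The spins left on these sites came from $y_{i+2}$ and $y_{i+3}$, which had not been visited before. Each has moved by one step. ∎

## III. Ising limit

At $\alpha=0$ and $z\to\infty$, a string of length $l$ has energy $\sigma l$ and amplitude $g_lz^{-l/2}$, where

$$
-\tau(g_{l+1}+g_{l-1})+l\,g_l=\varepsilon g_l,\qquad g_{-1}=0,\qquad \sum_{l\ge0}g_l^2=1 . \tag{4}
$$

The ground state is $g_l\propto\mathcal J_{l-\varepsilon}(2\tau)>0$, where $\mathcal J$ is the Bessel function and $\varepsilon<0$ is the lowest root of $\mathcal J_{-1-\varepsilon}(2\tau)=0$ [2,5]. Define

$$
Z=g_0^2,\qquad S=\sum_lg_lg_{l+1},\qquad L=\sum_l l\,g_l^2 . \tag{5}
$$

Multiply Eq. (4) at $l$ by $g_{l+1}$, subtract Eq. (4) at $l+1$ multiplied by $g_l$, and sum over $l$. This gives $S=\tau Z$. The equation at $l=0$, the mean energy $\varepsilon=L-2\tau S$ and the Cauchy–Schwarz inequality then give

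$$
Z|\varepsilon|=\tau g_0g_1=2S^2-ZL,\qquad S^2\le1-Z . \tag{6}
$$

Since $d\varepsilon/d\tau=-2S$, all these quantities follow from $\varepsilon(\tau)$. Its limits are

$$
\varepsilon\simeq-\tau^2+\tfrac12\tau^4\quad(\tau\to0),\qquad \varepsilon\simeq-2\tau+a_0\tau^{1/3}\quad(\tau\to\infty), \tag{7}
$$

where $-a_0=-2.338$ is the first zero of the Airy function.

The next order on the Bethe lattice will also be needed. Put $q=z-1$, $\sigma'=(z-2)J/2$ and $\tau'=t\sqrt q/\sigma'$. A string of length $l\ge1$ costs $\sigma'l+J/2$ relative to the static hole. The radial hopping is $t\sqrt q$, except for the first step, where it is $t\sqrt z$. First-order perturbation theory in the extra $J/2$ and in the modified first step gives

$$
E_1^{\rm B}=\sigma'\varepsilon(\tau')+\frac J2\big(1-Z-Z|\varepsilon|\big)+O(J/z). \tag{8}
$$

## IV. Néel case

Let $\gamma_{\bf k}=z^{-1}\sum_\delta e^{i{\bf k}\cdot\delta}$, where $\delta$ runs over the nearest-neighbour vectors. Appendix A shows that one family of processes determines the leading dispersion. The hole advances along a self-avoiding path and makes any number of retraced excursions. Each successive pair of steps $a\to u\to a'$ is repaired in one of three ways:

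1. $H_\perp$ acts on the bond $(u,a')$ before the hole reaches it.
2. $H_\perp$ acts on $(a,u)$ after the hole has left it.
3. $H_\perp$ acts on a side bond $(u,w)$, once before and once after the hole passes.

The time of each event is otherwise free. Summing over it gives the amplitude $-\alpha J/4\sigma=-\alpha/2z$ of a virtual pair of flips.

The hole can thus enter $u$ in two ways. With amplitude $-t$ it leaves a flip on the site it came from. With amplitude $\alpha t/2z$ it absorbs one member of a virtual pair and leaves the other on any neighbour of $u$. It exits by the conjugate vertices. The four combinations add up to

$$
zt^2-2\,\frac{\alpha t^2}{2z}(z\gamma_{\bf k})^2+z\Big(\frac{\alpha t}{2z}\Big)^2(z\gamma_{\bf k})^2=zt^2(1-\beta\gamma_{\bf k}^2),\qquad \beta=\alpha-\frac{\alpha^2}4 .
$$

Between the two vertices the hole performs the string motion (4) in the presence of one extra flip. Let $G(E)$ be the $l=0$ element of the resolvent of Eq. (4), and put $\Sigma(E)=\tau^2G(E-1)$. Dyson's equation, in units of $\sigma$, reads

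$$
\varepsilon_{\bf k}=(1-\beta\gamma_{\bf k}^2)\,\Sigma(\varepsilon_{\bf k}). \tag{9}
$$

Below its first pole $\Sigma$ is negative and decreasing, so $\varepsilon_{\bf k}$ increases with $\gamma_{\bf k}^2$. The band bottom $E_*$ therefore lies on the surface $\gamma_{\bf k}=0$, where $\varepsilon_{\bf k}=\varepsilon$. By Appendix A, the remaining terms shift all momenta on this surface equally, up to $O(J/z)$. Using $Z=[1-\Sigma'(\varepsilon)]^{-1}$, one finds near the bottom

$$
E({\bf k})-E_*\simeq\sigma\kappa\gamma_{\bf k}^2,\qquad \kappa=\beta Z|\varepsilon| . \tag{10}
$$

To lowest order in $\tau$, this reproduces the second-neighbour amplitude $2\beta t^2/(z^2J)$ of Ref. [11]. The next order in $\tau$ printed there differs from Eq. (10). To first order in $\alpha$, Eq. (10) can be checked independently. The matrix element of $H_\perp$ between two string polarons [4] gives $\kappa=2\alpha\sum_lg_lg_{l+2}$, and Eq. (4) implies $2\sum_lg_lg_{l+2}=\tau g_0g_1=Z|\varepsilon|$.

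## V. Two-hole problem

### A. Two-sublattice representation

Let the polaron centres be $a\in A$ and $b\in B$. At zero total momentum the wave function is $\varphi(r)$, with $r=b-a$. Energies are measured from $2E_*$. Put $x=\sqrt z\,\gamma_{\bf k}$, where $\bf k$ is the relative momentum. By Eq. (10), the kinetic energy of the pair is $(J/2)\,2\kappa x^2$.

The $z$ states with adjacent centres split into three sets:

- one $s$-wave state;
- $z/2$ $p$-wave states, such as $\sqrt2\sin k_1$;
- $z/2-1$ $d$-wave states, such as $\cos k_1-\cos k_2$.

The $p$- and $d$-wave states satisfy $\sum_\delta\varphi(\delta)=0$. Let $\Pi$ be the projector on adjacent centres, and let $\mathcal I$ be the inversion $r\to-r$.

### B. Types of pairing interaction

Appendix B shows that outside the $s$-wave sector, up to terms $o(J)$, $H_2$ has just two parts. The first consists of processes without $H_\perp$, and their sum is the same as on the Bethe lattice. The second consists of processes with one $H_\perp$ event, in which each hole moves by one net step.

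*Contact interaction.* The Bethe-lattice pair was solved in Ref. [12]. I derive its large-$z$ energy in closed form. Starting from adjacent holes, the spins between the holes are flipped and all others are not. With $n$ flips, the energy relative to two separate static holes is $\sigma'n-\frac J2\delta_{n0}$.

Define a current on the bonds by $\omega(a\to b)=-\omega(b\to a)=\varphi(b-a)$, and lift it to the Bethe lattice. For $p$ and $d$ waves this current is conserved at every site. For holes at $i$ and $j$, take

$$
\psi(i,j)=\sum_e\omega(e)\,q^{-(l+l')/2}f(l,l'),\qquad f(l,l')=f(l',l). \tag{11}
$$

The sum runs over the oriented bonds of the path from $i$ to $j$, and $l$ and $l'$ count the bonds before and after $e$. This function is antisymmetric in $i$ and $j$.

When the hole at $i$ steps outward, the path acquires a new bond. By conservation, the currents on the $q$ possible new bonds add up to the current on the first old bond. The form (11) is therefore preserved, and the Schrödinger equation becomes

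$$
\begin{gathered}
-t\sqrt q\,\big[f(l+1,l')+f(l-1,l')+f(l,l'+1)+f(l,l'-1)\big]+\Big[\sigma'(l+l')-\frac J2\delta_{l0}\delta_{l'0}\Big]f=E_2^{\rm B}f,\\
f(-1,l)=f(l,-1)=q^{-1}f(0,l+1).
\end{gathered} \tag{12}
$$

At leading order $f=g_lg_{l'}$. The term $\delta_{l0}\delta_{l'0}$ shifts the energy by $-\frac J2Z^2$. Each of the two boundaries shifts it by $-(t/\sqrt q)ZS\simeq-\frac J2S^2$. Thus

$$
E_2^{\rm B}=2\sigma'\varepsilon(\tau')-\frac J2\big(Z^2+2S^2\big)+O(J/z). \tag{13}
$$

Subtracting twice Eq. (8) gives the interaction $-\frac J2U\,\Pi$, with $U=Z^2+2S^2+2(1-Z)-2Z|\varepsilon|$. By Eq. (6),

$$
U=Z^2+2ZL+2\,(1-Z-S^2)>0 . \tag{14}
$$

All three terms are nonnegative, so the contact interaction is attractive for every $\tau$.

*Exchange interaction.* Let $a$ and $b$ be adjacent, and let both polarons have strings of nonzero length. Then $H_\perp$ can erase the two flips at $a$ and $b$. The centres move to $a'=a+\delta'$ and $b'=b+\delta''$. Each shortened string has overlap $S/\sqrt z$ with the polaron at its new centre. The matrix element is therefore $(\alpha J/2)S^2/z$.

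Now $a'\in B$ and $b'\in A$. Restoring the order of the fermions gives a minus sign, and the new relative vector is $-r+\delta'-\delta''$. The sums over $\delta'$ and $\delta''$ give $(z\gamma_{\bf k})^2=zx^2$. Adding the reverse process, one obtains

$$
V_\perp=-\frac J2\,\lambda\,\big(x^2\,\Pi\mathcal I+\Pi\mathcal I\,x^2\big),\qquad \lambda=\alpha S^2 . \tag{15}
$$

For small $\tau$ and $\alpha=1$, this agrees with the large-$z$ limit of the one-magnon exchange kernel of Ref. [1].

### C. Bound-state equation

Let $\chi({\bf k})$ be a normalized $d$- or $p$-wave form factor. The interactions involve only $\chi$ and $x^2\chi$, so a bound state has the form $\chi({\bf k})F(x)$.

As $z\to\infty$, the central limit theorem makes $x$ a standard Gaussian variable, independent of $\chi$. Denote its average by $\langle\cdot\rangle$, and let $PF=\langle F\rangle$. In units of $J/2$, the pair Hamiltonian is

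$$
\begin{aligned}
\mathcal H&=2\kappa x^2-UP\mp\lambda\,(x^2P+Px^2)\\
&=2\kappa\,(1-\eta P)\,x^2\,(1-\eta P)-\Big(U+\frac{\lambda^2}{2\kappa}\Big)P,\qquad \eta=\pm\frac{\lambda}{2\kappa}.
\end{aligned} \tag{16}
$$

The upper sign refers to the $d$ wave and the lower sign to the $p$ wave. The second line uses $Px^2P=P$.

Write the binding energy as $E_b=-\frac J2B$, and put $Q=1-P$. Eliminating $QF$ from $\mathcal HF=-BF$ gives

$$
\boxed{\;B+2\kappa\,(1-\eta)^2\,R\!\left(\frac{B}{2\kappa}\right)=U+\frac{\lambda^2}{2\kappa}\;} \tag{17}
$$

where $R(y)=1-\big\langle x^2Q\,(Qx^2Q+y)^{-1}Qx^2\big\rangle$. The block-inverse formula evaluates this function:

$$
R(y)=\frac1{\langle(x^2+y)^{-1}\rangle}-y=\sqrt{\frac{2y}\pi}\;\frac{e^{-y/2}}{\operatorname{erfc}\sqrt{y/2}}-y . \tag{18}
$$

The definition shows that $R$ increases towards $R(\infty)=1$. Equation (18) shows that $R(0)=0$.

### D. Results

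Let $\tau>0$ and $0<\alpha\le1$.

**Binding has no threshold.** The left side of Eq. (17) increases from $0$ to $\infty$, and the right side is positive. There is therefore exactly one bound level in the $d$-wave channel and one in the $p$-wave channel, for every $\tau$. The vanishing of $R(0)$ reflects the flatness of the band along $\gamma_{\bf k}=0$, whose importance was stressed in Refs. [1,6].

**The $d$ wave is always the lowest.** The right side of Eq. (17) is the same in both channels, and $(1-\eta)^2$ is smaller for the $d$ wave. Hence

$$
B_d>B_p>0 .
$$

**No other channel binds at order $J$.** In the $s$-wave channel, adjacent holes repel with an energy $2\sigma|\varepsilon|\gg J$, and no bound state of order $J$ remains (Appendix B, part 4). The other symmetry sectors have no component on adjacent centres and are free at this order.

**Small $\tau$.** Here $U=1+O(\tau^4)$ and $B=U\pm2\lambda-2\kappa+O(\tau^4)$. For isotropic exchange,

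$$
E_b^d\simeq-\frac J2\Big(1+\frac{\tau^2}2\Big),\qquad E_b^p\simeq-\frac J2\Big(1-\frac{7\tau^2}2\Big). \tag{19}
$$

**Large $\tau$.** Equation (7) gives $1-S\simeq\frac16a_0\tau^{-2/3}$ and $L\simeq\frac23a_0\tau^{1/3}$. It follows that $U\simeq2a_0\tau^{-2/3}$. In the Ising limit $B=U$, so $E_b/J$ tends to zero.

With isotropic exchange it does not. One has $\kappa\to3/2$, $\lambda\to1$ and $\eta\to\pm1/3$. With $y=B/3$, Eq. (17) becomes $9y+4R(y)=1$ for the $d$ wave and $9y+16R(y)=1$ for the $p$ wave. The roots are $y\approx0.0436$ and $y\approx0.0059$, so

$$
E_b^d\to-0.065\,J,\qquad E_b^p\to-0.009\,J . \tag{20}
$$

Since $B_d$ is continuous and has positive limits at both ends, the $d$-wave binding energy is bounded below by a fixed multiple of $J$ for all $\tau$.

The two terms $U$ and $\lambda$ correspond to the two mechanisms of Ref. [1]. There the broken-bond term alone stops binding at $t/J=2.1$. The complete contact term (14) also contains the hard-core and Pauli effects of the same order in $1/z$, and it never changes sign. The exchange term selects the $d$ wave and sustains the binding at large $\tau$.

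These formulas should not be read as numerical predictions for $z=4$. At $\tau=3$, Eq. (17) gives $|E_b^d|\approx0.46J$, well above the square-lattice estimates [1,7]. Hole loops [9] and long-wavelength magnons [6] enter only beyond the present order, and they matter in two dimensions.

## VI. Conclusion

The two-hole problem of the isotropic $t$-$J$ model has a closed solution at leading order in $1/z$, for strings of any mean length. The interaction is the sum of the contact term (14) and the exchange term (15), and the binding energy is the root of Eq. (17).

The $d$-wave pairing that Ref. [1] found approximately for $1<t/J<5$ holds at this order for every value of the scaled hopping, with a binding energy that stays of order $J$. This extends the large-dimension result of Ref. [11] from $\tau\to0$ to all $\tau$. It also shows that spin fluctuations lift the degeneracy of Ref. [12] in favour of the $d$ wave, and that the pair remains bound once single holes become mobile.

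Whether the square lattice has a binding threshold at intermediate $t/J$ is not decided here.

## Appendix A: One-hole processes

Put $\xi=\max(|\gamma_{\bf k}|,z^{-1/2})$ and $X=\sum_c(1-w_c)$. The total number of hops is even, so $X$ is an integer.

Sum a process over its orientations, including the Bloch phase. Each axis used contributes at most $O(z)$. An axis with a net displacement of one step contributes $z\gamma_{\bf k}$. An axis with a displacement of $m\ge2$ steps has at least $m$ cuts, and $z\le(z\xi)^m$. Requiring the axes to be distinct adds terms that are no larger. A process that displaces the hole by $m$ steps is therefore $O(\sigma z^X\xi^m)$.

Let $m_1$ be the number of cuts with $p_c=1$. Each leaves a spin that has been moved exactly once and must be flipped.

On a cut with $p_c=0$, one side is never visited by the hole. Its magnetization must be restored, so $j_c$ is even. Each $H_\perp$ event on such a cut flips at most one moved spin. Consequently

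$$
m_1\le2\sum_{p_c>0}j_c+\sum_{p_c=0}j_c .
$$

For $p_c>0$ one has $1-w_c\le\frac12\delta_{p_c,1}-j_c$. For $p_c=0$ one has $1-w_c\le-j_c/2$. Adding these inequalities gives $X\le0$.

Processes with $X\le-1$ give a constant plus $O(\sigma\xi^2/z)$. This is negligible compared with Eq. (10), and on the surface $\gamma_{\bf k}=0$ it is a constant plus $O(J/z)$.

If $X=0$, all the inequalities are equalities, with the following consequences.

- No cut has more than two hops.
- Each of the $m_1$ spins is flipped once, and no other spin on the hole's path is flipped.
- A cut without hops carries either two $H_\perp$ events or one $H_z$ event. The second option is impossible, since there is no defect beyond the cut. In the first, both events act on the same bond, since the far side must be restored.
- There are no other $H_z$ events.

By the Lemma, the reduced path is self-avoiding and has $m_1$ steps, all across different cuts. Two of the spins it moves can be flipped by a single event, or at the same site, only if they belong to consecutive steps. The steps are thus repaired in consecutive pairs, in the three ways listed in Sec. IV.

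Finally, consider the restrictions on the directions in these processes. The two-step sum is $(z\gamma_{\bf k})^2-z$, and its second term gives a constant. All other restrictions change the result by $O(\sigma\xi^2/z)$.

## Appendix B: Two-hole processes

### 1. Power counting

Let $n_c\in\{0,1,2\}$ count in how many of the two states, initial and final, the cut $c$ separates the holes. Then $p_c\equiv n_c\pmod2$, and

$$
e_c=1-w_c-\tfrac12n_c
$$

is a nonpositive integer. Call a cut *ordinary* if $e_c=0$. An ordinary cut has either $n_c=1$ and one hop, or $n_c=0$ and two hops or one exchange event.

Summing a process over its orientations gives an operator on $\varphi(r)$. For each axis used, let $n$ count how many of the initial and final vectors $r,r'$ have a nonzero component along it. At fixed $r$, an axis can be chosen in $O(z)$ ways if its component vanishes, and in $O(1)$ ways otherwise. The same holds at fixed $r'$. By the Schur test, each axis contributes $z^{1-n/2}$ to the operator norm. Moreover,

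$$
1-\tfrac12n\le\sum_{c\ \text{on this axis}}\big(1-\tfrac12n_c\big). \tag{B1}
$$

The norm is therefore $O(\sigma z^{\sum e_c})$. At order $J$, at most one cut can be non-ordinary, and it has $e_c=-1$. I call it *exceptional*.

Outside the $s$-wave sector, a further factor $1/z$ arises unless some cut has $n_c=2$. There are two cases.

- No axis has $n=2$. The matrix element then depends only on the symmetry orbits of $r$ and $r'$, except that it vanishes for the fraction $O(1/z)$ of pairs that share an axis. The part that depends only on the orbits acts in the $s$-wave sector alone.
- An axis has $n=2$, but none of its cuts has $n_c=2$. The right side of (B1) then exceeds the left side by at least 1.

It remains to classify the processes in which all cuts are ordinary, except possibly one with $n_c=2$ that carries two hops or a single exchange event.

### 2. Classification

In these processes no cut has more than two hops. An $H_\perp$ event on an ordinary cut would change the magnetization of a side without holes, which is impossible. An $H_z$ event there would need a defect on that side. Only the single allowed $H_\perp$ event could create one, and it could not be removed again. Exchange events thus occur only on the exceptional cut.

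*(a) One $H_\perp$ event.* Each hole stays on its own side, where exactly one spin is flipped. By the Lemma, the reduced paths are single steps, $a\to a'$ and $b\to b'$. The spin to be flipped on the first side is at $a'$ before the step and at $a$ after it, and likewise on the second side. The event joins opposite sublattices, so it acts on $(a,b)$ or on $(a',b')$. These are the two terms of Eq. (15). The sum over the retraced excursions builds the two polaron wave functions used there.

*(b) One $H_z$ event.* Both reduced paths are empty. Only the exceptional cut then separates $a$ from $b$, so these sites are adjacent. If the event acted on a bond other than $(a,b)$, both holes would have to cross some further cut twice. The cluster is therefore a tree containing $(a,b)$.

The subtractions with a missing hole do not contribute to (a) or (b). The empty side could not be restored in (a), and it could not supply a defect in (b).

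*(c) Hops only.* In a subtraction term one hole moves alone, and its reduced path is empty. The cluster is a tree through the site of the other hole. Every bond between $a$ and $b$ has $n_c=2$, so there is only one such bond.

With both holes present, the following rule applies.

> (R) If a hole hops from $i$ to a site that no hole has occupied before, it leaves an odd spin on $i$. Some hole must therefore enter $i$ later.

Suppose that the cluster contains a cycle. The cycle crosses each of its cuts twice, so each of its bonds is used once and no other bond crosses those cuts. Removing its bonds splits the cluster into disjoint branches, one for each vertex. There are two possibilities.

- The hops run around the cycle in one direction. A hop between two consecutive branches that are initially empty violates (R). Hence the cycle is a plaquette, with the holes in diagonally opposite branches both initially and finally. This gives two cuts with $n_c=2$, which is excluded.
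- Some vertex emits two hops. Both holes start in its branch and travel along two arcs to a common endpoint. By (R), a hop from an interior vertex of an arc must end on a site already visited by the other hole, that is, on the endpoint. Each arc thus has exactly one interior vertex. The first hole to reach the endpoint then violates (R).

So the cluster is a tree. Consider the path in it from $a$ to $b$. A bond of this path that is used twice has $n_c=2$, so there is at most one.

A bond that is used once leaves the side behind it empty. By (R), the other hole must have visited its endpoint earlier, and so must have crossed all the bonds ahead of it. None of those bonds can be singly used, since (R) would then require a still earlier visit by the first hole.

Two singly used bonds also cannot point away from each other, because both holes would have to end beyond each of them. There is thus at most one singly used bond. The length of the path is odd and at most 2, so $a$ and $b$ are joined by a bond of the tree. By time reversal, so are the final positions.

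### 3. Comparison with the Bethe lattice

A process on a tree has the same coefficient on every lattice that contains the tree. The Bethe lattice covers the hypercubic lattice, and all processes of types (b) and (c) lift to it.

Conversely, a Bethe-lattice process that starts from adjacent holes ends with adjacent holes. It obeys the same power counting, with bonds in place of cuts, and so is at most $O(\sigma)$. If its projection is one-to-one, it is a process of the hypercubic lattice.

If the projection is not one-to-one, it contains a closed non-backtracking path. Such paths form a fraction $O(z^{-2})$ of all paths of a given length. These embeddings contribute only $O(\sigma/z^2)$.

Outside the $s$-wave sector, the processes without $H_\perp$ therefore have the same sum on both lattices, up to $o(J)$. On conserved currents this sum is $E_2^{\rm B}-2E_1^{\rm B}$.

### 4. The $s$-wave channel

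The terms of order $\sigma$ have only ordinary cuts. By part 2, they are tree processes between adjacent centres.

On the Bethe lattice, the two ways of reaching any one-flip state from the adjacent $s$-wave state cancel by antisymmetry. This state gains no kinetic energy, and so lies $2\sigma|\varepsilon|+O(J)$ above the threshold.

I next show that every process of order $J$ has adjacent holes in its initial or its final state. Part 2 covers the processes that have a cut with $n_c=2$. For the others, suppose that at least three cuts separate the initial holes and at least three different cuts separate the final holes.

Consider the cuts of the first kind that are crossed by a single hop. Each such hop leaves a spin on a side that is never visited again. Unless it is the last of these hops, its endpoint lies beyond a cut that the other hole has not crossed. That spin has then moved exactly once and must be flipped. By time reversal, the same count applies to the cuts of the second kind.

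If the exceptional cut carries three hops, at least one flip is needed, and there is no $H_\perp$ event to supply it. In every other case at least four flips are needed, and the exceptional cut supplies at most two. Indeed, if it carries two $H_\perp$ events, no hop crosses it, and half of their flips fall on the side without holes. Both cases are contradictory.

Every interaction term of order $J$ in this channel thus involves the adjacent state, which lies at an energy of order $\sigma$. Its effect on the other states is $O(J^2/\sigma)=O(J/z)$. Their kinetic energy is nonnegative, so there is no $s$-wave binding at order $J$.
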